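\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\let\eps=\varepsilon
\let\phi=\varphi
\let\mf=\mathfrak
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\OO{\mathcal O}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sing}{\operatorname{sing}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Exceptional Set of the Holomorphic Closure Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\subset\C^n$ be an irreducible C-analytic set of constant dimension, and let $h(p)$ be the dimension of the smallest complex analytic germ containing $R_p$. We prove that the set $S$ where $h$ exceeds its generic value is semianalytic. For coherent $R$ it is real analytic, and in CR codimension two even complex analytic. Conversely, every germ of each of these three kinds occurs as $S$. In the first two cases $h|_S$ can be any bounded upper semicontinuous integer function, up to an additive constant. We also show that, contrary to statements in the literature, $h$ need not have a generic value when C-analyticity is dropped.
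\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a real analytic subset of a domain $\Omega\subset\C^n$. For $p\in R$ let $X_p$ be the {\it holomorphic closure} of the germ $R_p$, that is, the smallest complex analytic germ containing it. The function $h(p)=\dim X_p$ is upper semicontinuous. We put
\[
d=\min_R h,\qquad S=\{p\in R: h(p)>d\},
\]
and call $S$ the {\it exceptional set}. Shafikov \cite[Thm.~1.1]{s} stated that $S$ is nowhere dense if $R$ is irreducible of constant dimension, and asked what more can be said about it. Adamus and Shafikov \cite{as} showed that $S$ can be nonempty and that the higher level sets of $h$ need not be subanalytic. Their Theorem~1.1 (see also \cite{as2}) places $S$ inside a real analytic set of dimension less than $\dim R$. In this paper we describe $S$ itself and the behaviour of $h$ on it.

The hypothesis needs a correction first. Let $g(x)=\sin\frac1{1-x}$ for $x<1$, and consider in $\C^2$ the set
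\begin{equation}\label{ce}
R=\{z_2=0\}\cup\left\{\big(\alpha+i(g(\alpha)+\beta\gamma),\,\beta\big):
(\alpha,\beta,\gamma)\in\R^3,\ \alpha^2+\beta^2+\gamma^2=\tfrac14\right\}.
\end{equation}
It is an irreducible real analytic set of constant dimension $2$, yet $h=1$ on one nonempty open subset and $h=2$ on another (Proposition~\ref{pce}). Thus \cite[Thm.~1.1(i), Cor.~1.2]{s} and \cite[Thm.~1.1]{as} are not true as stated. The difficulty disappears if $R$ is {\it C-analytic}, i.e.\ the zero set of a function real analytic on all of $\Omega$. Coherent sets have this property, and every real analytic set has it locally. Our main result covers irreducible C-analytic sets of constant dimension, as well as every other case in which \cite[Thm.~1.1(i)]{s} is true.

\begin{thm}\label{t1}
Let $R\subset\Omega$ be a real analytic set of constant dimension $m>0$, and put $c=2d-m$. Suppose that $R$ is irreducible and C-analytic or, more generally, that $S$ has no interior points in $R$. Then

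(i) $S$ is a closed semianalytic set, and $\dim S\le\min(m-1,\,2d-4)$. If $R$ is coherent, then $S$ is C-analytic.

(ii) If $c\le1$, then $S$ is empty.

(iii) If $c=2$, then every germ of $S$ lies in a complex analytic germ of dimension at most $d-2$ contained in $R$. If in addition $R$ is coherent, then $S$ is a complex analytic subset of $\Omega$.

(iv) There are a normal complex space $\widetilde X$ of pure dimension $d$, a holomorphic map $\mu:\widetilde X\to\C^n$ with discrete fibres, and a set $R'\subset\widetilde X$ which $\mu$ maps properly onto $R\setminus S$, such that for each $p\in R\setminus S$ the germs of $\mu$ at the points of $R'\cap\mu^{-1}(p)$ form the normalization of $X_p$. If $R$ is irreducible and C-analytic, then $\widetilde X$ can be taken connected.
\end{thm}

The number $c$ is the CR codimension of $R$ at its generic points. The bound in (i) is attained for all $m\ge d$ with $c\ge2$ (Remark~\ref{sharp}). Part (iv) is a form of \cite[Thm.~1.1(ii)]{s} which needs no coherence and discards only the points where $h$ actually jumps. In this form $\widetilde X$ cannot be replaced by a subset of $\C^n$ (Remark~\ref{rglue}).

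\begin{cor}\label{c1}
Let $R\subset\C^n$ be a compact irreducible C-analytic set of constant dimension $m>0$. If $h(p)\le \frac m2+1$ at some point, then $h$ is constant outside a finite set.
\end{cor}

Our second result is a converse to Theorem~\ref{t1}.

\begin{thm}\label{t2}
Let $T\ni0$ be a closed semianalytic subset of a neighbourhood of the origin in $\C^k$, $k\ge1$. Let $\chi:T\to\Z$ be bounded and upper semicontinuous, and let $U$ be a sufficiently small polydisc centred at $0$.

(i) For every $c\ge2$ there is an irreducible C-analytic set $R\subset U\times\C^{n-k}$, for some $n$, of constant dimension and CR codimension $c$, such that $S=(T\cap U)\times\{0\}$ and $h-\chi$ is constant on $S$.

(ii) If $T$ is real analytic and $c\ge3$, then $R$ can be chosen coherent.

(iii) If $T\subset\R^k$ and $\chi\ge1$, then one can arrange that $h=d+\chi$ on $S$, and in case (ii) that $R$ is also nonsingular.

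(iv) If $T$ is complex analytic, then $(T\cap U)\times\{0\}$ is the exceptional set of a connected real analytic submanifold with $c=2$.
\end{thm}

Up to adding coordinates that vanish identically, the germs of exceptional sets are therefore exactly the following.
\[
\begin{array}{c|c|c}
 & R\text{ coherent} & R\text{ as in Theorem~\ref{t1}}\\ \hline
c\le1 & \text{empty} & \text{empty}\\
c=2 & \text{complex analytic} & \text{closed semianalytic}\\
c\ge3 & \text{real analytic} & \text{closed semianalytic}
\end{array}
\]
We do not determine the least additive constant in Theorem~\ref{t2}(i), nor the possible functions $h|_S$ for coherent sets with $c=2$.

The connection between $h$ and Gabrielov regularity, and the use of Paw\l ucki's theorem \cite{p2} in this context, are due to Adamus and Shafikov \cite{as}. Theorem~\ref{t1}(ii) should be credited to Brunella \cite{b}. He proved the case $c=1$ for Levi-flat sets by an argument which does not need flatness, and Lemma~\ref{key} below is abstracted from it. Lebl \cite{le} proved a counterpart of the semianalyticity in Theorem~\ref{t1}(i) for a different invariant, the dimension of the Segre variety. The proof of Theorem~\ref{t2} builds on the examples of Osgood \cite{o}, Gabrielov \cite{g} and Paw\l ucki \cite{p1}.

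\section{Real analytic sets and their complexifications}

Real analytic subsets of $\Omega$ are closed and are defined locally by analytic equations. As in \cite{s} and \cite{as}, such a set is {\it irreducible} if it is not the union of two proper real analytic subsets. It is {\it coherent} if the sheaf of all real analytic germs vanishing on it is coherent. We set $\dim\varnothing=-\infty$.

Let $\mf d(\zeta)=(\zeta,\bar\zeta)$. Then $\mf D=\mf d(\C^n)$ is the fixed set of the involution $\sigma(z,w)=(\bar w,\bar z)$ of $\C^{2n}$. It is totally real, so it meets a complex analytic set of dimension $e$ in a set of real dimension at most $e$. By \cite[Prop.~15]{ca} and \cite[Prop.~10]{wb}, the following are equivalent: $R$ is C-analytic; $R$ is the zero set of a coherent sheaf of ideals; $\mf d(R)$ is the trace on $\mf d(\Omega)$ of a complex analytic subset of a neighbourhood of $\mf d(\Omega)$.

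Let $R$ have constant dimension $m$, and let $V\subset\Omega$ be open. A {\it model} of $R$ over $V$ is a $\sigma$-invariant complex analytic set $A$ of pure dimension $m$ in a $\sigma$-invariant neighbourhood of $\mf d(V)$, such that $A\cap\mf D=\mf d(R\cap V)$ and every irreducible component of $A$ meets $\mf D\setminus\sing A$.

\begin{prop}\label{model}
(i) $R$ has a model over a neighbourhood of each of its points.

(ii) If $R$ is coherent, it has a model over $\Omega$ whose germ at $\mf d(p)$ is the complexification of $R_p$ for every $p\in R$.

(iii) If $R$ is irreducible and C-analytic, it has an irreducible model over $\Omega$.
\end{prop}

\begin{proof}
All irreducible components of $R_p$ have dimension $m$, and their complexifications are the components of the complexification of $R_p$. A small representative of the latter gives (i). For coherent $R$ these germs are induced by one analytic set near $\mf d(\Omega)$, which gives (ii). See \cite{ca} or \cite[Ch.~V]{n} for these facts.

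Part (iii) is also classical \cite{wb}. Take $A$ of least dimension with trace $\mf d(R)$, defined in a $\sigma$-invariant neighbourhood of $\mf d(\Omega)$. The components of $A$ that miss a given point of $\mf d(R)$ cut out a proper real analytic subset of $R$, and the others are finite in number. Since $R$ is irreducible, one component contains $\mf d(R)$, so we may assume that $A$ is irreducible. Minimality now gives $A\cap\sigma(A)=A$ and $\mf d(R)\not\subset\sing A$. Near a point of $\mf d(R)\setminus\sing A$ the set $A\cap\mf D$ is a manifold of real dimension $\dim_\C A$. Hence $\dim_\C A=m$.
\end{proof}

Given a model $A$, let
\[
\nu=(\phi,\psi):Z\to A\subset\C^n\times\C^n
\]
be its normalization. The involution $\sigma$ lifts to $Z$, and $\psi=\overline{\phi\circ\sigma}$. Let $\widetilde R$ be the closure in $Z$ of $\nu^{-1}(\mf D\setminus\sing A)$. Its points are fixed by $\sigma$. Since $\mf D\cap\sing A$ has dimension less than $m$, it is nowhere dense in $\mf d(R)$. Therefore $\phi:\widetilde R\to R\cap V$, which is proper with finite fibres, is onto.

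For the model in Proposition~\ref{model}(ii), every local branch of $A$ at a point of $\mf D$ contains points of $\mf D\setminus\sing A$ arbitrarily close to that point. So in this case
\begin{equation}\label{coh}
\widetilde R=\nu^{-1}(\mf D).
\end{equation}

We need three facts about semianalytic sets from \cite[\S2]{bm}. Their closures are semianalytic. A closed semianalytic set is locally a finite union of sets $\{g_1\ge0,\dots,g_r\ge0\}$ with $g_j$ analytic. Finally, by a theorem of \L ojasiewicz, if a subset of $V\times\R^l$ is described by sign conditions on finitely many polynomials in $y\in\R^l$ with coefficients real analytic on $V$, then its projection to $V$ is semianalytic.

\begin{lem}\label{semi}
If $N\subset Z$ is complex analytic, then $\phi(\widetilde R\cap N)$ is a closed semianalytic subset of $V$.
\end{lem}

\begin{proof}
As $\phi|_{\widetilde R}$ is proper with finite fibres, it suffices to treat the part of $\widetilde R\cap N$ near one point $a\in\widetilde R$. The ring $\OO_{Z,a}$ is a finite module over $\OO_{\C^{2n},\nu(a)}$. We can choose generators $1,y_1,\dots,y_l$ with $y_j(a)=0$ and $y_j=\overline{y_j\circ\sigma}$. Then $(\nu,y)$ embeds the germ $Z_a$, and $(\phi,y)$ identifies the fixed set of $\sigma$ with a real analytic germ in $\C^n\times\R^l$. In it $\widetilde R\cap N$ is semianalytic.

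Each $y_j$ is integral, and hence is a root of a Weierstrass polynomial. Multiplying this polynomial by its conjugate, we get on the fixed set an equation $W_j(\zeta,y_j)=0$, where $W_j$ is a Weierstrass polynomial with real-valued real analytic coefficients. After division by $W_1,\dots,W_l$, the set $\widetilde R\cap N$ is described near $a$ by the equations $W_j=0$ and by sign conditions on polynomials in $y$. We add the condition $\sum y_j^2<\eps$ and apply \L ojasiewicz's theorem.
\end{proof}

We end the section with the example from the Introduction. Like the examples in \cite{ca} and \cite{wb}, it exploits the handle of an umbrella.

\begin{prop}\label{pce}
The set \eqref{ce} is an irreducible real analytic subset of $\C^2$ of constant dimension $2$. It is a complex curve near some of its points and a totally real surface near others.
\end{prop}

\begin{proof}
Write $z_j=x_j+iy_j$ and $R=L\cup\Sigma$, where $L=\{z_2=0\}$ and $\Sigma$ is the image of the sphere. In $\{x_1>\frac12\}$ we have $R=L$, and in $\{x_1<1\}$
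\[
R=L\cup\{y_2=0,\ (y_1-g(x_1))^2=x_2^2(\tfrac14-x_1^2-x_2^2)\}.
\]
So $R$ is real analytic. The set $\Sigma\setminus L$ is a surface dense in $\Sigma$. It lies in $\{y_2=0\}$, and hence is totally real except at the two critical points of $x_2$. Only irreducibility remains to be proved.

Let $R=R_1\cup R_2$ with $R_1,R_2$ real analytic. The sphere is a connected analytic manifold, so we may assume that $\Sigma\subset R_1$. Then $R_1$ contains an arc of the curve $\{y_1=g(x_1),\ x_1<1\}\subset L$, and therefore the whole curve. This curve meets each real line $\{y_1=b\}\subset L$, $|b|\le1$, in a set with a finite accumulation point. So $R_1$ contains all these lines, hence an open subset of $L$, hence $L$. Thus $R_1=R$.
\end{proof}

The proofs in \cite{s} and \cite{as} carry the generic value of $h$ along paths in $R$. This cannot be done along the lower-dimensional part of a local irreducible component, which here is the curve used above.

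\section{Local images of holomorphic maps}

In this section $Z$ is any normal complex space of pure dimension $m$, and $\phi:Z\to\C^n$ is a holomorphic map of generic rank $d$ on each connected component. Let $l_a\phi$ be the germ at $a$ of the fibre through $a$. Let $Y_a=Y_a(\phi)$ be the analytic germ at $\phi(a)$ defined by the prime ideal $\{H\in\OO_{\phi(a)}:H\circ\phi=0\text{ in }\OO_{Z,a}\}$. It is irreducible, of dimension at least $d$. The set
\[
N=N(\phi)=\{a\in Z:\dim Y_a>d\}
\]
consists of the points where $\phi$ is not regular in the sense of Gabrielov.

We use two theorems from \cite[Ch.~V]{l}. By the Cartan--Remmert theorem, the sets $\{a:\dim l_a\phi\ge j\}$ are analytic. In particular, $E=\{a:\dim l_a\phi>m-d\}$ is a nowhere dense analytic set. By Remmert's rank theorem, if all fibre germs of a holomorphic map on a space of pure dimension $e$ have dimension $j$, then each point has arbitrarily small neighbourhoods whose images are locally analytic of dimension $e-j$. Hence $N\subset E$.

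\begin{prop}[Paw\l ucki \cite{p2}]\label{paw}
$N$ is a complex analytic subset of $Z$.
\end{prop}

This is proved in \cite{p2}, and again in \cite{bcr}, when $Z$ is a manifold. The general case follows as in \cite{as}. If $\pi$ is a desingularization of an open subset of $Z$, then $Y_{a'}(\phi\circ\pi)=Y_{\pi(a')}(\phi)$ by local irreducibility. So over that subset $N$ is the image of $N(\phi\circ\pi)$ under the proper map $\pi$.

Part (b) of the next lemma also appears in \cite[\S4]{as}.

\begin{lem}\label{fib}
(a) If $a\in N$, then $l_a\phi\subset N$.

(b) On any complex manifold contained in $E$, the rank of $\phi$ is at most $d-2$. Hence $\phi(N)$ lies in a countable union of complex manifolds of dimension at most $d-2$.
\end{lem}

\begin{proof}
(a) For $H\in\OO_{\phi(a)}$ the function $H\circ\phi$ is holomorphic near the whole fibre. Since $Z$ is locally irreducible, the points of the fibre at which its germ vanishes form an open and closed set. So $Y_{a'}$ is constant on each connected component of the fibre.

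(b) Let $e$ be the maximal rank on the manifold. Then $\phi(E)$ contains a locally closed complex manifold $\Sigma$ of dimension $e$. A component of a fibre of $\phi$ of dimension greater than $m-d$ lies in $E$. Hence all fibres of $E\cap\phi^{-1}(\Sigma)\to\Sigma$ have dimension at least $m-d+1$, and $e+(m-d+1)\le\dim E\le m-1$. For the last claim, partition $E$ into countably many manifolds on which $\phi$ has constant rank.
\end{proof}

\begin{lem}\label{key}
If $a\in N$ and $B\subset Z_a$ is a nonempty analytic germ, then
\[
\dim B-\dim l_a(\phi|_B)\le d-1.
\]
\end{lem}

\begin{proof}
Suppose not, and let $j=\dim l_a(\phi|_B)$. Choose $j$ holomorphic germs whose only common zero on $l_a(\phi|_B)$ is $a$. Their zero set in $B$ has an irreducible component $B'$ of dimension at least $d$, and $\phi$ is finite on $B'$. So $Y=\phi(B')$ is an analytic germ with $\dim Y=\dim B'$. Choose a representative $Y$, closed in an open set $V$, a connected neighbourhood $Z'$ of $a$ with $\phi(Z')\subset V$, and a representative $B'\subset Z'$ with $\phi(B')\subset Y$.

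By Lemma~\ref{fib}(b), there is a regular point $b$ of $B'$ outside $E$ at which $\phi|_{B'}$ is an immersion. The germ $Y_b$ is irreducible of dimension $d$, and it contains the smooth germ $\phi(B'_b)$. Therefore $\dim Y=d$ and $Y_b=\phi(B'_b)\subset Y$. The analytic set $\phi^{-1}(Y)\cap Z'$ thus has interior points, and so it equals $Z'$. Hence $Y_a\subset Y$, which contradicts $a\in N$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $A$ be a model of $R$ over $V$, with the notation of Section~2. Every neighbourhood of a point $a\in\widetilde R$ meets $\widetilde R$ in a set containing a totally real $m$-dimensional manifold. So an element of $\OO_{Z,a}$ which vanishes on $\widetilde R$ is zero. Since $\phi:\widetilde R\to R\cap V$ is proper and onto, it follows that
\begin{equation}\label{Xp}
X_p=\bigcup\{Y_a(\phi):a\in\widetilde R,\ \phi(a)=p\},\qquad p\in R\cap V.
\end{equation}

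Each connected component of $Z$ contains a nonempty open subset of $\widetilde R$ which lies over regular points of $A$ and along which $\phi$ has its generic rank. The image of this subset is open in $R$, and by \eqref{Xp} $h$ equals that rank on it. If $S$ has no interior points, the generic rank is therefore $d$ on every component.

If $R$ is irreducible and C-analytic, we use the model of Proposition~\ref{model}(iii). Then $Z$ is connected, and \eqref{Xp} shows that the generic rank is the minimum of $h$, which is again $d$. In both cases Section~3 applies, and
\begin{equation}\label{S}
S\cap V=\phi(\widetilde R\cap N),\qquad N=N(\phi).
\end{equation}
In particular $\mf d(S\cap V)\subset\nu(N)$, so $\dim S\le m-1$. This also shows that the first hypothesis of the theorem implies the second. Thus \eqref{S} holds for every model.

\smallskip
{\it Proof of (i).} The set $S$ is closed and semianalytic by \eqref{S}, Proposition~\ref{paw} and Lemma~\ref{semi}. Lemma~\ref{fib}(b) gives $\dim S\le2d-4$. If $R$ is coherent, we use the model of Proposition~\ref{model}(ii). Then \eqref{coh} turns \eqref{S} into
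\begin{equation}\label{Scoh}
S=\mf d^{-1}(\nu(N)).
\end{equation}
The set $\nu(N)$ is complex analytic near $\mf d(\Omega)$, so $S$ is C-analytic.

\smallskip
{\it Proof of (ii).} Since $\psi=\overline{\phi\circ\sigma}$, the map $\psi$ has generic rank $d$, and $N(\psi)=\sigma(N)$. Let $a\in\widetilde R\cap N$. Then $a=\sigma(a)\in N(\psi)$. The map $\psi$ is finite on $l_a\phi$, because $\nu$ is finite. The inclusion $N\subset E$ and Lemma~\ref{key}, applied to $\psi$ and $B=l_a\phi$, give
\begin{equation}\label{two}
d-c+1=m-d+1\le\dim l_a\phi\le d-1 .
\end{equation}
So $c\ge2$ whenever $S$ is nonempty.

\smallskip
{\it Proof of (iii).} Let $c=2$ and $p_0\in S$. If $R$ is coherent, we again use the model of Proposition~\ref{model}(ii). Consider the finitely many irreducible components $B$ of the germs of $N$ at the points $a_0\in\widetilde R\cap N$ over $p_0$.

At generic points of $B$ the fibres of $\phi|_B$ have dimension at least $m-d+1=d-1$, by Lemma~\ref{fib}(a). At $a_0$ the fibre has dimension at most $d-1$, by \eqref{two}. By semicontinuity, the fibre dimension of $\phi|_B$ is $d-1$ near $a_0$. The rank theorem now shows that $\phi$ maps $B$ into an irreducible germ $D$ with
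\[
\dim D=\dim B-(d-1)\le d-2 .
\]

Shrink $V$ around $p_0$ and replace $Z$ by $\nu^{-1}(V\times V^*)$, where $V^*=\{\bar z:z\in V\}$. We may assume that each $B$ and each $D$ is represented by an irreducible analytic subset, of the same dimension, of $Z$ and $V$ respectively. Then $B\subset N$ and $\phi(B)\subset D$. Put
\[
K_B=\{p\in D: D\times\{\bar p\}\subset\nu(B)\}.
\]
This is the intersection of $D$ with the complex analytic sets $\{p:(z,\bar p)\in\nu(B)\}$, $z\in D$. So it is complex analytic in $V$, of dimension at most $d-2$. Taking $z=p$ shows that $\mf d(K_B)\subset\nu(N)$.

Let $a\in\widetilde R\cap B$ and $p=\phi(a)$. Then $a\in N(\psi)$, and Lemma~\ref{key} gives
\[
\dim l_a(\psi|_B)\ge\dim B-(d-1)=\dim D.
\]
The finite map $\nu$ sends this fibre into $\nu(B)\cap(D\times\{\bar p\})$. Since $D$ is irreducible, $D\times\{\bar p\}\subset\nu(B)$, that is, $p\in K_B$. By \eqref{S} we conclude that near $p_0$
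\[
S\subset\bigcup_BK_B\subset\mf d^{-1}(\nu(N))\subset R .
\]
This is the first claim. If $R$ is coherent, the first two inclusions are equalities by \eqref{Scoh}, and $S$ is complex analytic.

\smallskip
{\it Proof of (iv).} Let $\mathcal X$ be the set of pairs $(z,\Gamma)$, where $\Gamma$ is an irreducible $d$-dimensional analytic germ at $z\in\C^n$, and let $\mu(z,\Gamma)=z$. If $Y$ is a locally closed analytic set of pure dimension $d$, the points of its normalization $\widehat Y$ are the local branches of $Y$, so $\widehat Y\subset\mathcal X$. If $(z,\Gamma)$ lies in two such sets, the normalization of a small representative of $\Gamma$ is open in both. The sets $\widehat Y$ are therefore charts of a normal complex structure on $\mathcal X$, without countable base. Any two points over the same $z$ lie in one chart, so $\mathcal X$ is Hausdorff.

Define $\lambda:Z\setminus N\to\mathcal X$ by $\lambda(a)=(\phi(a),Y_a)$. If $Y$ represents $Y_a$, then $\lambda$ maps a neighbourhood of $a$ into $\widehat Y$, and $\lambda(a)$ is the only point of $\widehat Y$ over $\phi(a)$. Since $\widehat Y\to Y$ is proper, $\lambda$ is continuous.

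Let $R'$ be the set of pairs $(p,\Gamma)$ with $p\in R\setminus S$ and $\Gamma$ a component of $X_p$. By \eqref{Xp}, $R'\cap\mu^{-1}(V)=\lambda(\widetilde R\setminus\phi^{-1}(S))$. Hence $\mu:R'\to R\setminus S$ is proper. We take for $\widetilde X$ a union of countably many charts covering $R'$. For an irreducible model over $\Omega$, the set $Z\setminus N$ is connected. In that case we cover $\lambda(Z\setminus N)$ by countably many connected charts which meet it, and their union is connected. This proves Theorem~\ref{t1}.

\begin{proof}[Proof of Corollary \ref{c1}]
Here $c\le2$. A compact real analytic set in $\C^n$ contains no complex analytic germ of positive dimension \cite{df}. So the compact set $S$ is discrete by Theorem~\ref{t1}(ii) and (iii).
\end{proof}

\begin{rem}\label{rglue}
The smooth surface $\{(z,s^2,s(z^2-s^2)):z\in\C,\ s=\Re z\}$ has $S=\varnothing$. Its germ $X_0$ is represented by the image of $\C^2_{(z,s)}$ under the finite map given by the same formula. At $p=(s,s^2,0)$, $s\in\R\setminus\{0\}$, this image has two branches, and $X_p$ is only one of them. So near $0$ the $X_p$ are not the germs of one analytic set.
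\end{rem}

\begin{rem}
The proof of Proposition~\ref{model}(iii) works for any irreducible C-analytic set of dimension $m$, constant or not. Outside $\mf d^{-1}(\sing A\cup\nu(N))$, the function $h$ then equals the generic rank of $\phi$. Thus \cite[Thm.~1.1]{as} is valid for C-analytic sets.
\end{rem}

\section{Proof of Theorem \ref{t2}}

Call an open set $P\subset\C^k$ {\it Runge} if for every compact $K\subset P$ and every $a\notin P$ there is an entire function $b$ with $|b|\le1$ on $K$ and $|b(a)|>1$. It may be empty or disconnected. Given Runge sets $P_1,\dots,P_l$, $l\ge0$, we put
\[
I(z)=\{i:z\notin P_i\}.
\]
Let $\theta(u,t)=(u,ut,ue^t)$ be Osgood's map. We begin with a version of Gabrielov's example \cite{g} in which each of $l$ formal relations converges over a prescribed set.

\begin{prop}\label{gab}
There is an entire map $G=(G_1,\dots,G_l)$ on $\C^k\times\C^2$, divisible by $u$, such that $\Theta(z,u,t)=(z,\theta(u,t),G(z,u,t))$ satisfies
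\[
\dim Y_{(z_0,0,t_0)}(\Theta)=k+3+\#I(z_0)\qquad\text{for all }z_0\in\C^k,\ t_0\in\C.
\]
\end{prop}

\begin{proof}
We use maximum norms. If $P_i=\C^k$, we take $G_i=0$. For the other indices choose a sequence of pairs $(i_j,a_j)$ with $a_j\notin P_{i_j}$, such that each neighbourhood of each point outside $P_i$ contains $a_j$ for infinitely many $j$ with $i_j=i$. Let $(K_{i,j})_j$ be a compact exhaustion of $P_i$.

We construct inductively functions $\gamma_j(z,\xi)=b_j(z)^{n_j}Q_j(\xi)$, where $Q_j$ is a homogeneous polynomial of degree $n_j$ in $\xi\in\C^3$ with $\max_{|\xi|\le1}|Q_j|=1$. Put $n_0=0$. At step $j$ choose $L_j\ge1$ such that
\begin{equation}\label{L}
\sum_{s<j}|\gamma_s(z,\xi)|\le L_j|\xi|\qquad\text{for }|z|\le j,\ |\xi|\le1.
\end{equation}
Then choose an entire $b_j$ with $|b_j|\le1$ on $K_{i_j,j}$ and $|b_j(a_j)|\ge jL_j$.

The homogeneous polynomials of degree $n$ form a space of dimension $(n+1)(n+2)/2$. So there is one, normalized as above, for which $Q(1,t,e^t)$ vanishes at $0$ to order at least $n^2/2$. This function is bounded by $e^{2jn}$ for $|t|\le2j$. By the Schwarz lemma it is bounded by $2^{-n^2/2}e^{2jn}$ for $|t|\le j$. We can therefore choose $n_j>\max(2n_{j-1},L_j)$ and $Q_j$ so that
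\[
|\gamma_j(z,\theta(u,t))|\le2^{-j}\qquad\text{for }|z|,|u|,|t|\le j .
\]
Let $\Gamma_i=\sum_{i_j=i}\gamma_j$, a formal power series in $\xi$. Then $G_i=\Gamma_i(z,\theta(u,t))$ is entire and divisible by $u$.

Fix $z_0,t_0$, and write $I=I(z_0)$. Let $(z,\xi,\eta)$ be the coordinates in the target. For $i\notin I$ the series $\Gamma_i$ converges near $(z_0,0)$. So $Y_{(z_0,0,t_0)}$ lies in the manifold $\{\eta_i=\Gamma_i(z,\xi),\ i\notin I\}$, which has dimension $k+3+\#I$. From now on $\eta$ and $\Gamma$ have only the components with $i\in I$. It remains to show that a holomorphic germ $H(z,\xi,\eta)$ with $H\circ\Theta=0$ is zero.

Regard $H(z,\xi,\Gamma)$ as a formal series in $\xi$. The coefficient of $u^s$ in $H\circ\Theta$ is the value at $(1,t,e^t)$ of its homogeneous part of degree $s$. Since $t$ and $e^t$ are algebraically independent, $H(z,\xi,\Gamma)=0$.

Suppose that $H\ne0$. Then $H(z,\xi,\Gamma+\eta)\ne0$, so some $\eta$-derivative of $H$ does not vanish at $\eta=\Gamma$. After replacing $H$ by a suitable derivative, we have for some $i\in I$
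\[
H(z,\xi,\Gamma)=0,\qquad
\frac{\partial H}{\partial\eta_i}(z,\xi,\Gamma)=D(z,\xi)+\text{terms of higher degree in }\xi,
\]
where $D\ne0$ is homogeneous in $\xi$ of some degree $r$. We may assume that $H$ is holomorphic and $|H|\le1$ on the polydisc of radius $\delta<1$ about $(z_0,0,0)$.

Let $j$ be large, with $i_j=i$ and $|a_j-z_0|\le\delta/2$. Write $n=n_j$, so that $n>r$. Let $\Gamma^{<j}$ be the part of $\Gamma$ formed by the $\gamma_s$ with $s<j$. Since $n_{j+1}>2n$, Taylor's formula at $\Gamma$ shows that the homogeneous part of degree $n+r$ of $H(z,\xi,\Gamma^{<j})$ is $-D\gamma_j$. By \eqref{L}, $H(z,\xi,\Gamma^{<j})$ is holomorphic and bounded by $1$ for $|z-z_0|<\delta$, $|\xi|<\delta/L_j$. Cauchy's inequality gives
\[
|D\gamma_j|\le(L_j/\delta)^{n+r}\qquad\text{on }\Delta=\{|z-z_0|<\delta,\ |\xi|<1\}.
\]

Multiplication by $D$ is injective on $\OO(\Delta)$ and has closed range. By the open mapping theorem there is $C$ such that $|f|\le C\sup_\Delta|Df|$ on the closed polydisc of half the size, for all $f\in\OO(\Delta)$. For $f=\gamma_j$ we get $(jL_j/2)^n\le C(L_j/\delta)^{n+r}$. Since $L_j<n$, this gives
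\[
(j\delta/2)^{n}\le C(n/\delta)^r,
\]
which is false for large $j$.
\end{proof}

All our sets will be obtained as follows. Let $M$ be a connected real analytic manifold, and let $\kappa:M\to\C^d$ be real analytic with $d\kappa_1\wedge\dots\wedge d\kappa_d\not\equiv0$. Let $\Phi$ be holomorphic near $\kappa(M)$, and suppose that $F=\Phi\circ\kappa$ is a proper map into $\Omega$ whose image $R$ is real analytic. Then $R$ is irreducible, because $M$ is connected. The complexification of $\kappa$ is generically a submersion, so composition with $\kappa$ is injective on holomorphic germs. Hence, if $\kappa(F^{-1}(p))$ is finite,
\begin{equation}\label{img}
X_p=\bigcup\{Y_a(\Phi):a\in\kappa(F^{-1}(p))\}.
\end{equation}

\begin{prop}\label{real}
Let $U\subset\C^k$ be a domain, let $P_1,\dots,P_l$ be Runge sets, and suppose that one of the following holds:

(a) $c\ge3$ and $T=\{\rho=0\}$, where $\rho:U\to\R$ is real analytic and nonconstant;

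(b) $c\ge2$ and $T=\bigcup_{i=1}^s\{g_{i1}\ge0,\dots,g_{ir}\ge0\}$, where the $g_{ij}:U\to\R$ are real analytic.

Then there is an irreducible C-analytic set $R\subset U\times\C^{n-k}$ of constant dimension and CR codimension $c$, nonsingular in case (a), such that
\[
S=T\times\{0\},\qquad h(z,0)=d+1+\#I(z)\quad\text{for }z\in T.
\]
\end{prop}

\begin{proof}
We first treat the smallest value of $c$ in each case.

(a) Let $M=U\times\R$ and $\kappa(z,\lambda)=(z,u,\bar u)$, where $u=\lambda+i\rho(z)$. The condition on $\kappa$ holds because $\rho$ is not holomorphic. Take $\Phi=\Theta$, which is an immersion where $u\ne0$. Then $R$ is a graph over $M$, with $m=2k+1$, $d=k+2$ and $c=3$. The points with $u=0$ form $T\times\{0\}$, and the claim follows from \eqref{img} and Proposition~\ref{gab}.

(b) By interpolation, choose real analytic functions $\rho_j:U\times\R\to\R$ with $\rho_j(z,i)=g_{ij}(z)$ for $i=1,\dots,s$. Put $u=u(x)=(x-1)\cdots(x-s)$ and $q=xu$. Let
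\[
M=\Big\{(z,x,v,\tau)\in U\times\C\times\C^r\times\R:\
\Im x=\tau^2+(\Re x)^2\sum_j\big(|v_j|^2-\rho_j(z,\Re x)\big)^2\Big\}.
\]
This is a connected manifold of dimension $m=2k+2r+2$. With $d=k+r+2$, define
\begin{gather*}
\kappa=(z,x,y,t),\qquad y=uv,\quad t=\bar q+|u|^2\tau,\\
\Phi(z,x,y,t)=\big(z,\ y,\ q,\ xq,\ ut,\ xue^t,\ xG(z,u,t)\big).
\end{gather*}
At the points of $M$ with $x=0$ we have $\tau=0$, $dx=d\Re x$ and $dt=u(0)\,dx+u(0)^2d\tau$. So the condition on $\kappa$ holds there.

The map $F$ is proper into $U\times\C^{n-k}$. Indeed, let $z$ stay in a compact subset of $U$ and let $q,y$ be bounded. Then $x$ is bounded, and so is $\tau$. The equation of $M$ bounds $v$ where $|\Re x|\ge\frac12$, and $v=y/u$ is bounded elsewhere. On $\{u\ne0\}$ both $\Phi$ and $F$ are injective immersions, and this part of $M$ is dense.

We next show that $R=F(M)$ is C-analytic. Denote the target coordinates by $(z,y,q,q_1,\xi,\eta)$, with $\eta\in\C^{l+1}$. In $\{q\ne0\}$ the set $R$ is a closed submanifold. In $\{|q|<\eps\}$ it is the union of the sets $R_0,\dots,R_s$ which correspond to $x$ near $0,\dots,s$. Here $R_0$ is a closed submanifold, and it contains
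\[
L=F(M\cap\{x=0\})=U\times\C^r\times\{0\}.
\]
Fix $i\ge1$, and regard $x$ (near $i$) and $u$ as holomorphic functions of $q$. Put
\[
\omega=\xi-u\bar q,\qquad
\Psi=|u|^4\Im x-(\Re x)^2\sum_j\big(|y_j|^2-|u|^2\rho_j(z,\Re x)\big)^2 .
\]
Substitute $t=\bar q+w$ in $(xue^t,xG)$ and separate the even and odd parts in $w$. The result has the form $u\,\alpha(z,q,w^2)+uw\,\beta(z,q,w^2)$, where $\alpha,\beta$ are real analytic and entire in the last argument. Consider the equations
\begin{equation}\label{eqs}
q_1=xq,\quad \Im(\bar u\omega)=0,\quad |\omega|^2=|u|^2\Psi,\quad
\eta=u\,\alpha(z,q,\Psi)+\omega\,\beta(z,q,\Psi).
\end{equation}
Where $q\ne0$, the second says that $\omega=u|u|^2\tau$ with $\tau$ real, and the third is then the equation of $M$ with $v=y/u$. So there \eqref{eqs} defines $R_i$, with independent differentials. Where $q=0$, it defines $L$, which contains $R_i\cap\{q=0\}$. Thus the zero set of \eqref{eqs} is $R_i\cup L\subset R$.

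The product of these $s$ ideals and the ideal of $R_0$ is a coherent sheaf on $\{|q|<\eps\}$ with zero set $R$. Where $q\ne0$ the $R_i$ are disjoint, so the product agrees there with the full ideal of the manifold $R$. It therefore extends to a coherent sheaf defining $R$. Hence $R$ is C-analytic, and it has constant dimension $m$.

It remains to compute $h$ from \eqref{img}. Points of $M$ with $u\ne0$ contribute germs of dimension $d$. At a point with $x=i\ge1$ we have $\tau=0$ and $|v_j|^2=g_{ij}(z)$ for all $j$. Such points exist exactly over $z\in T$, and they satisfy $\kappa=(z,i,0,0)$ and $F=(z,0)$. Near $(z,i,0,0)$, $u$ can replace $x$ as a coordinate, and $x$ is a nonvanishing holomorphic function of $q$. So after holomorphic changes of coordinates $\Phi$ becomes $(\Theta(z,u,t),y,0)$. By Proposition~\ref{gab}, the contribution has dimension $r+k+3+\#I(z)=d+1+\#I(z)$. This proves (b) for $c=2d-m=2$.

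To increase $c$ by $e$, let $z$ range over $U\times\R^e\subset U\times\C^e$ in the same constructions, with the Runge sets $P_i\times\C^e$. Denote the new variables by $z'$. In (a) replace $\rho$ by $\rho^2+\sum|z'_j|^2$. In (b) add the inequality $-\sum|z'_j|^2\ge0$ to each of the $s$ systems, and add the equations $\Im z'=0$ to \eqref{eqs}. Both $m$ and $d$ increase by $e$, and the proofs are unchanged.
\end{proof}

To pass from the functions $\#I(z)$ to an arbitrary $\chi$ we need enough Runge sets.

\begin{lem}\label{runge}
(a) For every closed $K\subset\R^k$ there is a Runge set $P$ with $\R^k\setminus P=K$.

(b) Every open set $W\subset\C^k$ is a union of $2k+1$ Runge sets.
\end{lem}

\begin{proof}
(a) In the Euclidean metric, let $P=\{x+iy:|y|<\operatorname{dist}(x,K)\}$. This open set consists of the points where $|\exp(-\sum(z_j-a_j)^2)|<1$ for all $a\in K$, so it is Runge.

(b) By Kallin's separation lemma \cite{k}, the union of two polynomially convex compact sets strictly separated by a real hyperplane is polynomially convex. A finite family of at least two dyadic cubes in $\R^{2k}$ with disjoint interiors is split into two nonempty families by a hyperplane missing these interiors. If the cubes lie in one orthant, a suitable bisecting hyperplane of the smallest dyadic cube containing them does this; otherwise a coordinate hyperplane does. By induction, a union of compact boxes, one in the interior of each cube, is polynomially convex. So any union of disjoint open dyadic cubes is Runge.

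Apply this to the maximal closed dyadic cubes of side at most $1$ contained in $W$. We obtain a Runge subset of $W$ containing all points of $W$ with no dyadic rational coordinate. Repeat the construction with the grid translated by $j\sqrt2\,(1,\dots,1)\in\R^{2k}$, $j=0,\dots,2k$. Each coordinate of a point is exceptional for at most one $j$, so these $2k+1$ sets cover $W$.
\end{proof}

We now prove the theorem. Choose $U$ so small that $T\cap U$, which we again call $T$, has the form in Proposition~\ref{real}(b). If $T$ is real analytic, we may also assume that it is the zero set of one real analytic function on $U$.

\smallskip
{\it Proof of (iii).} Let $\chi\le l+1$. For $i=1,\dots,l$, apply Lemma~\ref{runge}(a) to the closure of $\{\chi>i\}$. This gives Runge sets with $\#I(z)=\chi(z)-1$ on $T$, and Proposition~\ref{real} applies.

\smallskip
{\it Proof of (i) and (ii).} We may assume that $0\le\chi\le l$. Let $\pi(w)=w(w-1)\cdots(w-l)$ and $\widehat T=T\times\{\pi=0\}\subset U\times\C$. Let $K$ be the closure in $\C^{k+1}$ of $\{(z,w)\in\widehat T:\chi(z)\ge w\}$, a set which is closed in $\widehat T$.

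Write $\C^{k+1}\setminus K$ as a union of $2k+3$ Runge sets, and list each of them $l$ times. Add to the list the half-spaces $\{\Re w<j-\frac12\}$, $j=1,\dots,l$. For $\widehat T$ and this list, Proposition~\ref{real} gives a set $\widehat R$, nonsingular in case (ii), with dimension function $\hat h$. With $h_0=d+1+l(2k+3)$, we have on $\widehat T$
\[
\hat h(z,w,0)=h_0+w\ \text{ if }w\le\chi(z),\qquad
\hat h(z,w,0)\le h_0+w-l\le h_0\ \text{ otherwise}.
\]

Let $\iota$ be the map that replaces the coordinate $w$ by the pair $(\pi(w),w\pi(w))$. It is a proper holomorphic immersion. Put $R=\iota(\widehat R)$. Each germ of $R$ is a finite union of holomorphically embedded germs of $\widehat R$. So $R$ is real analytic of the same constant dimension, and it is coherent if $\widehat R$ is. It is irreducible because $\widehat R$ is. If $\mathcal J$ is a coherent ideal defining $\widehat R$, the germs $f$ with $f\circ\iota\in\mathcal J$ form a coherent ideal defining $R$, so $R$ is C-analytic. Finally, $h(p)$ is the maximum of $\hat h$ on $\widehat R\cap\iota^{-1}(p)$. Hence $d$ and $c$ are unchanged, $S=T\times\{0\}$, and $h=h_0+\chi$ on $S$.

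\smallskip
{\it Proof of (iv).} We may assume that $f=(f_1,\dots,f_r)$ generates the ideal sheaf of $T$ on $U$. Take
\[
M=U\times\C,\qquad \kappa(z,u)=(z,u,\bar u),\qquad \Phi(z,u,t)=(z,\theta(u,t),tf(z)).
\]
Then $R$ is a graph over $M$, with $m=2k+2$, $d=k+2$ and $c=2$. The map $\Phi$ is an immersion unless $u=0$ and $z\in T$, so $S\subset T\times\{0\}$. As $S$ is closed, it suffices to show that $(z_0,0)\in S$ when $z_0$ is a regular point of $T$.

Near $z_0$ there are coordinates $(z',z'')$ in which $T=\{z''=0\}$ and the $e$ components of $z''$ are among the $f_j$. The other functions $tf_j$ are holomorphic in $(z,tz'')$ and may be omitted. What remains of $\Phi$ is the product of the identity in $z'$ and the map
\[
(z'',u,t)\mapsto(z'',u,ut,ue^t,tz''),
\]
which is linear in $(z'',u)$. If a holomorphic germ vanishes on the local image, then so do its homogeneous parts in the variables other than $z'$. Therefore the germ vanishes on $\C^{k-e}\times C$, where $C$ is the smallest algebraic set containing the image of the displayed map. Since $z'',u,t,e^t$ are algebraically independent, $\dim C=e+3$. By \eqref{img}, $h(z_0,0)\ge k+3>d$. This proves Theorem~\ref{t2}.

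\begin{rem}\label{sharp}
Apply \eqref{img} and Proposition~\ref{gab} with $l=0$. For $c=2$, the manifold $\C^{d-2}\times\{\theta(u,\bar u):u\in\C\}$ has $\dim S=2d-4$. For $c\ge3$, the manifold
\[
\C^{m-d}\times\R^{c-3}\times\{(\zeta,\theta(u,\bar\zeta)):\zeta\in\C,\ u\in\R\}
\]
has dimension $m$, generic value $d$, and $S=\{u=0\}$, so $\dim S=m-1$. Thus the bound in Theorem~\ref{t1}(i) is sharp.
\end{rem}

{\small
\begin{thebibliography}{99}

\bibitem{as} J. Adamus and R. Shafikov, {\it On the holomorphic closure dimension of real analytic sets.} Trans. Amer. Math. Soc. {\bf 363} (2011), 5761--5772.

\bibitem{as2} J. Adamus and R. Shafikov, {\it Arc-analytic subanalytic functions on complex manifolds.} arXiv:2603.25967.

\bibitem{bcr} A. Belotto da Silva, O. Curmi and G. Rond, {\it On the Nash points of subanalytic sets.} arXiv:2303.07699.

\bibitem{bm} E. Bierstone and P. Milman, {\it Semianalytic and subanalytic sets.} Publ. Math. IH\'ES {\bf 67} (1988), 5--42.

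\bibitem{b} M. Brunella, {\it Singular Levi-flat hypersurfaces and codimension one foliations.} Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 6} (2007), 661--672.

\bibitem{ca} H. Cartan, {\it Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes.} Bull. Soc. Math. France {\bf 85} (1957), 77--99.

\bibitem{df} K. Diederich and J. E. Forn\ae ss, {\it Pseudoconvex domains with real-analytic boundary.} Ann. of Math. {\bf 107} (1978), 371--384.

\bibitem{g} A. M. Gabrielov, {\it Formal relations between analytic functions.} Funct. Anal. Appl. {\bf 5} (1971), 318--319.

\bibitem{k} E. Kallin, {\it Polynomial convexity: the three spheres problem.} Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 301--304.

\bibitem{le} J. Lebl, {\it Segre-degenerate points form a semianalytic set.} Proc. Amer. Math. Soc. Ser. B {\bf 9} (2022), 159--173.

\bibitem{l} S. \L ojasiewicz, {\it Introduction to complex analytic geometry.} Birkh\"auser, Basel, 1991.

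\bibitem{n} R. Narasimhan, {\it Introduction to the theory of analytic spaces.} Lecture Notes in Math. 25, Springer, 1966.

\bibitem{o} W. F. Osgood, {\it On functions of several complex variables.} Trans. Amer. Math. Soc. {\bf 17} (1916), 1--8.

\bibitem{p1} W. Paw\l ucki, {\it On relations among analytic functions and geometry of subanalytic sets.} Bull. Polish Acad. Sci. Math. {\bf 37} (1989), 117--125.

\bibitem{p2} W. Paw\l ucki, {\it On Gabrielov's regularity condition for analytic mappings.} Duke Math. J. {\bf 65} (1992), 299--311.

\bibitem{s} R. Shafikov, {\it Real analytic sets in complex spaces and CR maps.} Math. Z. {\bf 256} (2007), 757--767; arXiv:math/0612829.

\bibitem{wb} H. Whitney and F. Bruhat, {\it Quelques propri\'et\'es fondamentales des ensembles analytiques-r\'eels.} Comment. Math. Helv. {\bf 33} (1959), 132--160.

\end{thebibliography}
}
\end{document}
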